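\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}{\mathcal}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title[Prescribed singularities on K3 and abelian surfaces]{Curves with prescribed singularities in general position on K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the primitive linear system of a general K3 or abelian surface contains an irreducible curve with ordinary singularities of any given multiplicities at general points, and no other singularities, exactly when the count of conditions allows it. The same holds for Du Val linear systems on blowups of $\PP^2$ at $9$ points, and with arbitrary finite subschemes in place of fat points, which gives curves with any prescribed topological or analytic singularities. The problem is reduced to one point on the Atiyah ruled surface. There we use the heat equation, and the fact that the complement of the distinguished section contains no complete curves.
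\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

Which singularities can an irreducible curve in a given linear system have? We refer to \cite{GS20} for a survey of this classical problem. For multiple points in general position in $\PP^2$, there is a conjectural answer in two parts, due to Hirschowitz \cite{Hi89} (see the introduction of \cite{Mi01}). Outside known exceptions, the linear system should have the expected dimension, and its general member should be irreducible and smooth away from the assigned points. The second part is most delicate when the system consists of a single curve, since Bertini's theorem then says nothing. It is known for nodes \cite{AC81}, and for bounded multiplicities in large degree \cite{Mi01}. For arbitrary singularities there are sufficient conditions of the correct order of magnitude \cite{GLS98}.

For primitive linear systems on very general K3 and abelian surfaces, and for Du Val systems, Zahariuc \cite{Za19, Za23} proved the analogue of the first part for all multiplicities. His theorem does not determine the singularities of the resulting curves. In this note we settle the second part for these systems, and we allow singularities of any type. We work over $\CC$.

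Let ${\sh O}=\CC\{x,t\}$, with maximal ideal $\mm$, and let $I\subseteq\mm$ be an ideal of finite colength. Let $\pi$ be the minimal sequence of point blowups of $(\CC^2,0)$ after which $I$ generates an invertible sheaf ${\sh O}(-D)$, and let $\Xi=\pi^{-1}(0)$ be the reduced exceptional curve. Each $f\in I$ defines a section $\tilde f$ of ${\sh O}(-D)$. We say that $f$ is \emph{$I$-general} if $\tilde f$ does not vanish at the nodes of $\Xi$, and its restriction to each component of $\Xi$ is nonzero and has only simple zeros. This is a nonempty Zariski open condition on the class of $f$ in $I/\mm I$. For example, $f$ is $\mm^m$-general if and only if it has an ordinary $m$-fold point.

Given such ideals $I_1,\ldots,I_n$, fix $M$ with $\mm^M\subseteq\mm I_i$ for all $i$. A \emph{placement} on a smooth surface $S$ is a choice of distinct points $p_1,\ldots,p_n$ and of isomorphisms ${\sh O}/\mm^M\simeq{\sh O}_{S,p_i}/\mm_{p_i}^M$. The placements form an irreducible variety. Each of them determines a finite subscheme $Z\subset S$, defined at $p_i$ by $I_i$.

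\begin{theorem}\label{theorem: main}
Fix ideals $I_1,\ldots,I_n\subseteq\mm$ of finite colengths $N_1,\ldots,N_n$, and let $N=\sum N_i$. Let $(S,{\sh L})$ be a general member of one of the following families:
\begin{enumerate}
\item\label{case: K3} primitively polarized K3 surfaces of genus $g\geq3$, in which case we set $\ell=g$;
\item\label{case: abelian} $(1,d)$-polarized abelian surfaces with $d\geq2$, in which case we set $\ell=d-1$;
\item\label{case: Du Val} blowups of $\PP^2$ at $9$ points, with ${\sh L}={\sh O}_S(-gK_S+E_9)$, where $g\geq1$ and $E_9$ is the last exceptional curve, in which case we set $\ell=g$.
\end{enumerate}
Let $Z\subset S$ be the subscheme determined by a general placement. If $N>\ell$, then $|{\sh L}\otimes{\sh I}_Z|$ is empty. If $N\leq\ell$, then it has dimension $\ell-N$, and its general member is integral, is $I_i$-general at $p_i$ for every $i$, and is smooth at all other points.
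\end{theorem}

When the $I_i$ are powers of $\mm$, the dimension is the one found in \cite{Za23}. The point of Theorem \ref{theorem: main} is the description of the general member, which has the following consequences.

\begin{corollary}\label{corollary: singularities}
Fix reduced singular plane curve germs $f_1,\ldots,f_n$. Let $(S,{\sh L})$ be general in one of the three families above, and let $p_1,\ldots,p_n\in S$ be general points.
\begin{enumerate}
\item\label{item: ordinary} Given $m_1,\ldots,m_n\geq2$, there is an integral curve in $|{\sh L}|$ with an ordinary $m_i$-fold point at each $p_i$, and no other singularities, if and only if
$$\sum_{i=1}^n\frac{m_i(m_i+1)}{2}\leq\ell.$$
\item\label{item: topological} There is an integral curve in $|{\sh L}|$ with the topological type of $f_i$ at each $p_i$, and no other singularities, provided that
$$\sum_{i=1}^n\sum_q\frac{m_{i,q}(m_{i,q}+1)}{2}\leq\ell.$$
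Here the $m_{i,q}$ are the multiplicities of the strict transforms of $f_i$ at the centres $q$ of its minimal embedded resolution.
\item\label{item: analytic} The same holds for analytic types provided that $\sum 3(\tau_i+1)\leq\ell$, where $\tau_i$ is the Tjurina number of $f_i$.
\end{enumerate}
\end{corollary}

On a general K3 surface, the closest earlier existence results concern nodes \cite{Ch99}, $A_k$-singularities \cite{GK14}, and a triple point \cite{Ga11}. There the singular points are free to move, and the bounds are accordingly better than ours for those types. The criteria of Keilen and Tyomkin \cite{KT02} allow any topological type, but require more positivity than a generator of the N\'eron--Severi group has. Curves with a point of arbitrarily high multiplicity on $(1,d)$-polarized abelian surfaces are constructed in \cite{HMM26}. In the plane, case \ref{case: Du Val} proves the second part of Hirschowitz's conjecture for degree $3g$ and multiplicities $(g^8,g-1,m_1,\ldots,m_n)$. We know of no earlier necessary and sufficient condition like \ref{item: ordinary} in which both the number and the multiplicities of the points are unrestricted.

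The heart of the proof is the case of one point on the Atiyah ruled surface, which is Proposition \ref{proposition: Atiyah} in \S\ref{section: Atiyah}. In \S\ref{section: main} we deduce Theorem \ref{theorem: main} from it. For this we use the specialization to elliptic surfaces of Zahariuc \cite{Za19, Za23}, which builds on work of Chen \cite{Ch99, Ch02}, and we keep track of the singularities along the way.

\section{One point on the Atiyah ruled surface}\label{section: Atiyah}

\subsection{Theta functions and Wronskians}

For $\operatorname{Re}s>0$, let $\omega=4\pi\ii s$, let $E=E_s=\CC/(\ZZ+\ZZ\omega)$, and let
$$\theta(z)=\theta(z,s)=\sum_{k\in\ZZ}\exp(\pi\ii k^2\omega+2\pi\ii kz).$$
The zeros of $\theta$ in $z$ are simple, and lie over the point $(1+\omega)/2$ of $E$. Moreover,
$$\theta(z+1)=\theta(z),\qquad\theta(z+\omega)=\exp(-\pi\ii\omega-2\pi\ii z)\theta(z),\qquad\partial_s\theta=\partial_z^2\theta.$$

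Let $R^\circ$ be the quotient of $\CC^2$, with coordinates $(w,t)$, by the translations $(1,0)$ and $(\omega,2\pi\ii)$. Let $o\in R^\circ$ be the image of the origin. Adding the section $E_\infty=\{t=\infty\}$, which has trivial normal bundle, we obtain a ruled surface $R\to E$. Put
$$x=w-2st.$$
Then $(\exp(2\pi\ii x),\exp t)$ is a biholomorphism $R^\circ\to(\CC^*)^2$, so \emph{$R^\circ$ contains no complete curves}. This is Serre's example \cite[Chapter VI, \S3]{Ha70}. In particular, the ${\sh O}_E$-torsor $R^\circ\to E$ is nontrivial. Hence $R$ is the Atiyah ruled surface, that is, the projectivization of the non-split extension of ${\sh O}_E$ by ${\sh O}_E$, and $E_\infty$ is its distinguished section. We always use the coordinates $(x,t)$ to identify the analytic local ring of $R$ at $o$ with ${\sh O}$.

For $z\in\CC$, let $q(z)\in E$ be the class of $(1+\omega)/2-z$, and let $F_{q(z)}\subset R$ be the fibre over it. The elements of
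$$V_k(z)=H^0(R,{\sh O}_R(F_{q(z)}+kE_\infty))$$
are the entire functions of $(w,t)$ which are polynomials of degree at most $k$ in $t$, and which have the same factors of automorphy as $\theta(z+w)$. The operator $\partial_w+t$ preserves these factors. The leading coefficient in $t$ of any such function is a multiple of $\theta(z+w)$. By induction on $k$, it follows that
$$V_k(z)=\{Q(\partial_w+t)\,\theta(z+w):Q\in\CC[T],\ \deg Q\leq k\}.$$
It is convenient to introduce the function
$$e=e(x,t;z,s)=\exp(tz+t^2s)\,\theta(z+x+2st,s).$$
Direct differentiation gives
\begin{equation}\label{equation: e}
\partial_se=\partial_z^2e,\qquad Q(\partial_z)e=\exp(tz+t^2s)\,Q(\partial_w+t)\,\theta(z+w).
\end{equation}
By a \emph{distribution} we mean a linear functional $\varphi$ on ${\sh O}$ which kills some power of $\mm$. Applying it in the variables $(x,t)$, we get a function $\varphi(e)$ of $(z,s)$, which again solves the heat equation.

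\begin{lemma}\label{lemma: independence}
Fix $s$. The map $\varphi\mapsto\varphi(e)$, from distributions to entire functions of $z$, is injective. If $(x_0,t_0)\in\CC^2$ does not lie over $o$, then $e(x_0,t_0;z,s)$ is not in its image.
\end{lemma}

\begin{proof}
Passing to the coordinates $(w,t)$ and absorbing the unit $\exp(t^2s)$ into $\varphi$, we see that
\begin{equation}\label{equation: expansion}
\varphi(e)=\sum_bz^bQ_b(\partial_z)\theta(z),
\end{equation}
for finitely many polynomials $Q_b$, which are not all zero if $\varphi\neq0$. The function $Q_b(\partial_z)\theta$ is $1$-periodic, with Fourier coefficients $Q_b(2\pi\ii k)\exp(\pi\ii k^2\omega)$, so it vanishes only if $Q_b=0$. The powers of $z$ are linearly independent over the $1$-periodic functions, and injectivity follows.

Now suppose that $\exp(t_0z)\theta(z+w_0)$ has the form \eqref{equation: expansion}, where $w_0=x_0+2st_0$. This function is an eigenvector of the shift $z\mapsto z+1$, with eigenvalue $\exp t_0$. The shift acts locally unipotently on the functions \eqref{equation: expansion}, so $t_0\in2\pi\ii\ZZ$. Translating $(w_0,t_0)$ by $(\omega,2\pi\ii)$ only multiplies our function by a constant, so we may assume that $t_0=0$. Then $\theta(z+w_0)=Q_0(\partial_z)\theta(z)$, that is, $\exp(2\pi\ii kw_0)=Q_0(2\pi\ii k)$ for all $k\in\ZZ$. A geometric progression given by a polynomial is constant. Hence $w_0\in\ZZ$, and the point lies over $o$.
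\end{proof}

For the rest of \S\ref{section: Atiyah}, fix an ideal $I\subseteq\mm$ of finite colength $N$. Let $\varphi_1,\ldots,\varphi_N$ be a basis of the distributions which kill $I$. Let $u_j=\varphi_j(e)$, and let $U$ be the span of the $u_j$. Taking Wronskians with respect to $z$, define
$$W(z,s)=\Wr(u_1,\ldots,u_N),\qquad\Psi(x,t;z,s)=\Wr(u_1,\ldots,u_N,e).$$
By Lemma \ref{lemma: independence}, there is no $s$ for which $W(\cdot,s)$ vanishes identically. Since $\varphi_j(\Psi)=0$ for all $j$, we have $\Psi\in I$ for all $(z,s)$.

By \eqref{equation: e}, the section $Q(\partial_w+t)\theta(z+w)$ lies in $I$ if and only if $Q(\partial_z)u$ vanishes at $(z,s)$ for all $u\in U$. Therefore
\begin{equation}\label{equation: W}
W(z,s)\neq0\quad\Longleftrightarrow\quad V_{N-1}(z)\cap I=0.
\end{equation}
When this holds, there is a unique monic polynomial $P_{z,s}$ of degree $N$ such that $P_{z,s}(\partial_z)u$ vanishes at $(z,s)$ for all $u\in U$. So there is a unique curve
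$$C_{z,s}\in|F_{q(z)}+NE_\infty|$$
whose equation at $o$ lies in $I$. Its preimage in $\CC^2$ is defined by
$$\psi=\Psi/W=P_{z,s}(\partial_z)e.$$
Since $P_{z,s}$ is monic, $C_{z,s}$ meets $E_\infty$ only over $q(z)$, and transversally. Every component of $C_{z,s}$ has to meet $E_\infty$, so $C_{z,s}$ is integral.

\begin{proposition}\label{proposition: Atiyah}
For every $s$ outside a countable set, there exists $z$ such that $W(z,s)\neq0$, and $C_{z,s}$ is $I$-general at $o$ and smooth at all other points.
\end{proposition}

Informally, the argument goes as follows. The function $\psi$ solves a heat equation in $(z,s)$, and this rules out an unexpected tangency at $o$. Any further singular point would have to move with $z$. Since $z$ ranges over a complete curve and $R^\circ$ contains none, the singular point would have to run off to $E_\infty$. We show that it cannot, by describing $C_{z,s}$ near $E_\infty$, including when $z$ approaches a zero of $W$.

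\subsection{The singularity at the assigned point}

The next lemma is the classical Darboux transformation, see e.g. \cite{MS91}.

\begin{lemma}\label{lemma: Darboux}
There is a holomorphic function $v(z,s)$ on $\{W\neq0\}$ such that
\begin{equation}\label{equation: heat}
\partial_s\psi=\partial_z^2\psi+v\psi.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\partial_s-\partial_z^2$. Let $\Lambda=\partial_z^N+a\partial_z^{N-1}+\cdots$ be the operator whose coefficients at $(z,s)$ are those of $P_{z,s}$. Then $\Lambda U=0$ and $\Lambda e=\psi$. The operator
$$\Lambda H-(H-v)\Lambda=-[\partial_s,\Lambda]+[\partial_z^2,\Lambda]+v\Lambda$$
involves only derivatives in $z$, and has order less than $N$ if $v=-2\partial_za$. It kills $U$, and $W\neq0$, so it is zero. Now apply it to $e$.
\end{proof}

We use \eqref{equation: heat} to exclude multiple roots, in the spirit of Andreotti and Mayer \cite{AM67}.

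\begin{lemma}\label{lemma: general}
There is a nonzero holomorphic function of $(z,s)$ on $\CC\times\{\operatorname{Re}s>0\}$, outside whose zero set $W\neq0$ and $\Psi$ is $I$-general.
\end{lemma}

\begin{proof}
Let $\xi\in\Xi$. The functional $f\mapsto\tilde f(\xi)$ on $I$ is nonzero and kills $\mm I$. It therefore extends to a distribution $\varphi$, which is independent of $\varphi_1,\ldots,\varphi_N$. Then $\tilde\Psi(\xi)=\Wr(u_1,\ldots,u_N,\varphi(e))$, and Lemma \ref{lemma: independence} shows that
\begin{equation}\label{equation: moves}
\text{for every $\xi$ and every $s$, the function $z\mapsto\tilde\Psi(\xi;z,s)$ is not zero.}
\end{equation}
This takes care of the nodes of $\Xi$.

Now fix a component of $\Xi$, and an affine coordinate $\xi$ on it. The restriction of $\tilde\psi$ is a polynomial $p(\xi;z,s)$. By \eqref{equation: moves}, it has no root at infinity for general $(z,s)$. Its coefficients are obtained by applying fixed distributions to $\psi$, so $p$ satisfies \eqref{equation: heat}. Suppose that the discriminant of $p$ vanishes identically. Then, on some open set of pairs $(z,s)$, we can write
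$$p=(\xi-c(z,s))^\mu\,p_1(\xi;z,s),$$
with $c$ holomorphic, $\mu\geq2$, and $p_1$ nonzero at $\xi=c$. Reducing \eqref{equation: heat} modulo $(\xi-c)^{\mu-1}$ gives
$$\mu(\mu-1)\,(\partial_zc)^2\,p_1(c;z,s)=0.$$
So $c$ does not depend on $z$, which contradicts \eqref{equation: moves}.

The required function is the product of $W$, the values of $\tilde\Psi$ at the nodes and at the points at infinity, and the discriminants of $\tilde\Psi$ on the components on which it has degree at least $2$.
\end{proof}

\subsection{Absence of further singularities}

We first describe the zeros of $W$. The pattern which appears is familiar from the poles of rational and elliptic solutions of the KdV equation \cite{AMM77, DG86}.

\begin{lemma}\label{lemma: staircase}
For $s$ outside a countable set, the following holds. At any zero $z_0$ of $W(\cdot,s)$, the set of orders of vanishing of the functions $u(\cdot,s)$, for $0\neq u\in U$, has the form
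$$A=\{0,1,\ldots,\nu-1\}\cup\{\nu+1,\nu+3,\ldots,\nu+2r-1\},$$
with $\nu\geq0$, $r\geq1$ and $\nu+r=N$.
\end{lemma}

\begin{proof}
The coordinate $s$ is not constant on any component of the analytic curve $\{W=0\}$. After excluding countably many values of $s$, we may therefore assume that this curve is a graph $z=z_0(\sigma)$ near $(z_0,s)$, and that the set $A$ is constant along the graph. For each $a$, the subspaces
$$\{u\in U:\operatorname{ord}_{z_0(\sigma)}u(\cdot,\sigma)\geq a\}$$
then have constant dimension, so they vary holomorphically with $\sigma$.

Let $a\in A$ with $a\geq2$. Choose a holomorphic map $\sigma\mapsto u^\sigma\in U$ such that $u^\sigma(\cdot,\sigma)$ has order exactly $a$ at $z_0(\sigma)$, and let $\dot u^\sigma\in U$ be its derivative. The total derivative of $u^\sigma(z,\sigma)$ in $\sigma$ is divisible by $(z-z_0(\sigma))^{a-1}$. By the heat equation, it equals
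$$\dot u^\sigma(z,\sigma)+\partial_z^2u^\sigma(z,\sigma).$$
The second term has order exactly $a-2$, so the first one does too. Thus $a-2\in A$.

Let $\nu$ be the least nonnegative integer not in $A$. By what we just proved, the elements of $A$ larger than $\nu$ form an initial segment of $\nu+1,\nu+3,\ldots$. Finally, $|A|=N$ by Lemma \ref{lemma: independence}, and $r\geq1$ because $W(z_0,s)=0$.
\end{proof}

From now on we fix $s$ as in Lemma \ref{lemma: staircase}, and drop it from the notation.

\begin{lemma}\label{lemma: roots}
Let $z_j\to z_0$ with $W(z_j)\neq0$, and let $t_j\to\infty$. After passing to a subsequence, there are constants $c_j\neq0$ such that the polynomials $c_jP_{z_j}(t_j+T)$ converge either to $1$, or to $T-\alpha$ for some $\alpha\in\CC$.
\end{lemma}

\begin{proof}
We claim that, along a subsequence, each root of $P_{z_j}$ either stays bounded, or has distance tending to infinity from all the other roots. This is clear if $W(z_0)\neq0$, as $P_{z_j}$ then converges. So assume that $W(z_0)=0$, let $A$, $\nu$, $r$ be as in Lemma \ref{lemma: staircase}, and put $\zeta_j=z_j-z_0$.

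Along a subsequence, suitable multiples of $P_{z_j}$ converge to a nonzero polynomial $P$ such that $P(\partial_z)u$ vanishes at $z_0$ for all $u\in U$. This forces $\deg P\notin A$, so $\deg P\geq\nu$. Hence at least $\nu$ roots of $P_{z_j}$ stay bounded.

To find the other roots, choose a basis $(u^{(a)})_{a\in A}$ of $U$ such that
$$\zeta_j^{-a}u^{(a)}(z_0+\zeta_jy)\longrightarrow y^a$$
locally uniformly in $y$. The monic polynomial $\zeta_j^NP_{z_j}(T/\zeta_j)$, evaluated at $T=\partial_y$, kills the functions on the left at $y=1$. The Wronskian of the $y^a$ is nonzero at $y=1$. So these polynomials converge to the unique monic polynomial $Q$ of degree $N$ such that $Q(\partial_y)y^a|_{y=1}=0$ for all $a\in A$.

The expression $Q(\partial_y)y^k|_{y=1}$ is a monic polynomial of degree $N$ in $k$, so it equals $\prod_{a\in A}(k-a)$. Applying $Q(\partial_y)$ to $\exp(Ty)$ at $y=1$, we get
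$$Q(T)\exp T=\sum_{k\geq0}\frac{T^k}{k!}\prod_{a\in A}(k-a)=T^\nu\beta(T),$$
where
$$\beta(T)=\sum_{k\geq0}\beta_kT^k,\qquad\beta_k=\frac{(k-1)(k-3)\cdots(k-2r+1)}{k!}.$$
We have $\beta_0\neq0$, $\beta_1=0$, and $(k+2)(k+1-2r)\beta_{k+2}=\beta_k$. Thus $\beta(0)\neq0$ and
$$T\beta''-2r\beta'-T\beta=0,$$
so all zeros of $\beta$ are simple. (This is the classical argument for Bessel polynomials \cite{Gr78}.) It follows that $Q$ has $r$ distinct nonzero roots $\lambda_1,\ldots,\lambda_r$, and that $P_{z_j}$ has roots asymptotic to $\lambda_1/\zeta_j,\ldots,\lambda_r/\zeta_j$. As $\nu+r=N$, the claim is proved.

Write $P_{z_j}(t_j+T)=\prod(T+t_j-\lambda)$, where $\lambda$ runs over the roots of $P_{z_j}$. Along a further subsequence, each $t_j-\lambda$ either converges or tends to infinity. By the claim, and since $t_j\to\infty$, at most one of them converges. Dividing each of the other factors by $t_j-\lambda$ gives the result.
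\end{proof}

\begin{lemma}\label{lemma: compact}
The singular points of all the curves $C_z$, for $W(z)\neq0$, lie in one compact subset of $R^\circ$.
\end{lemma}

\begin{proof}
No singular point lies on $E_\infty$. By \eqref{equation: W}, the condition $W(z)\neq0$ depends only on the class of $z$ in $E$, and so does the curve $C_z$. If the lemma fails, we can therefore find singular points $(w_j,t_j)$ of curves $C_{z_j}$, with $z_j\to z_0$, $w_j\to w_0$ and $t_j\to\infty$. By Lemma \ref{lemma: roots}, a subsequence of the translated equations
$$c_jP_{z_j}(t_j+\partial_w+t)\,\theta(z_j+w)$$
converges locally uniformly to one of the functions
$$\theta(z_0+w),\qquad\theta'(z_0+w)+(t-\alpha)\,\theta(z_0+w).$$
The limit vanishes at $(w_0,0)$ together with its differential. In both cases this gives $\theta(z_0+w_0)=\theta'(z_0+w_0)=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: Atiyah}]
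After excluding countably many more values of $s$, the function in Lemma \ref{lemma: general} does not vanish identically in $z$. So it suffices to show that, for all but finitely many $z\in E$, the curve $C_z$ is smooth away from $o$.

Suppose not. The curves $C_z$ form an algebraic family over the complement of a finite subset of $E$, since each is the unique member of $|F_{q(z)}+NE_\infty|$ containing a fixed subscheme. Hence there are a smooth connected projective curve $B$, a surjective morphism $z:B\to E$, and a morphism $y:B\to R$, such that $y(b)$ is a singular point of $C_{z(b)}$ other than $o$ for all but finitely many $b\in B$. By Lemma \ref{lemma: compact} and continuity, $y(B)\subset R^\circ$. Therefore $y$ is constant.

Let $(x_0,t_0)\in\CC^2$ lie over this point, which is not $o$. Then $\Psi(x_0,t_0;z,s)$ vanishes for all $z$. This is the Wronskian of $u_1,\ldots,u_N$ and $e(x_0,t_0;\cdot,s)$, and the $u_j$ are independent functions of $z$. So $e(x_0,t_0;\cdot,s)$ is a linear combination of the $u_j$, which contradicts Lemma \ref{lemma: independence}.
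\end{proof}

\section{Proof of the main theorem}\label{section: main}

Each of the three families in Theorem \ref{theorem: main} is parametrized by an irreducible variety, see \cite{Hu16, BL04} for the first two. The same is then true of the pairs $(S,{\sh L})$ together with a placement. For every member we have $h^2({\sh L})=0$ and $\chi({\sh L})=\ell+1$, so
\begin{equation}\label{equation: lower bound}
h^0({\sh L}\otimes{\sh I}_Z)\geq\ell+1-N.
\end{equation}

Call $C\in|{\sh L}\otimes{\sh I}_Z|$ \emph{good} if it has the properties claimed for the general member. Perform at each $p_i$ the blowups attached to $I_i$, with divisor $D_i$, and let $\tilde C$ be the total transform of $C$ minus $\sum D_i$. Then $C$ is good if and only if $\tilde C$ is smooth and connected, and meets the reduced exceptional locus transversally, away from its nodes. In a family of placements, these blowups can be performed simultaneously, locally in the classical topology of the base. So goodness is a classically open condition in families. It is also constructible.

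By semicontinuity and \eqref{equation: lower bound}, the case $N\geq\ell$ of the theorem follows if we find \emph{one} pair $(S,{\sh L})$ and \emph{one} placement such that
\begin{equation}\label{equation: goal}
|{\sh L}\otimes{\sh I}_Z|\text{ is empty if }N>\ell,\text{ and is a single good curve if }N=\ell.
\end{equation}
The case $N<\ell$ reduces to $N=\ell$ by adding $\ell-N$ copies of $\mm$ to the list of ideals. Indeed, the added points impose at most $\ell-N$ conditions, so equality holds in \eqref{equation: lower bound}. A curve which is good for the longer list is smooth at the added points, so it is good for the original list. Then the general member is good as well.

Let $X\to\Delta$ be a smooth projective family of surfaces over a disc with coordinate $\epsilon$. Suppose that $X_0$ has an elliptic fibration $h:X_0\to Y$. We call a smooth fibre $F$ \emph{obstructed} if the extension of ${\sh O}_F$ by ${\sh O}_F$
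\begin{equation}\label{equation: normal}
0\longrightarrow{\sh N}_{F/X_0}\longrightarrow{\sh N}_{F/X}\longrightarrow{\sh N}_{X_0/X}|_F\longrightarrow0
\end{equation}
does not split. The blowup used in the next proof is the one in \cite[Proposition 3.1]{Za19}.

\begin{proposition}\label{proposition: degeneration}
Assume that $N\geq\ell$. Let ${\sh L}_X$ be a line bundle on $X$ such that every $(X_\epsilon,{\sh L}_\epsilon)$ belongs to the family under consideration. Suppose that $h$ has integral fibres and a section $G$, that $Y$ has genus $\gamma\leq1$, and that
$${\sh L}_0={\sh O}(G)\otimes h^*{\sh M},\qquad\deg{\sh M}=\ell+\gamma.$$
Let $y_1,\ldots,y_n\in Y$ be distinct points, put ${\sh M}'={\sh M}(-\sum N_iy_i)$, and assume the following.
\begin{enumerate}
\item\label{condition: fibres} Each $F_i=h^{-1}(y_i)$ is smooth and obstructed. It is isomorphic to $E_{s_i}$ for some $s_i$ which satisfies the conclusion of Proposition \ref{proposition: Atiyah} for $I_i$.
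\item\label{condition: genus one} If $\gamma=1$, then all fibres of $h$ are smooth and obstructed, and ${\sh M}'$ is not isomorphic to ${\sh O}_Y$ or to any ${\sh O}_Y(y_i)$.
\end{enumerate}
Then, for small $\epsilon\neq0$, there is a placement on $X_\epsilon$ which satisfies \eqref{equation: goal}.
\end{proposition}

\begin{proof}
Let $X'$ be the blowup of $X$ along $F_1\cup\cdots\cup F_n$. Its central fibre is the reduced normal crossing divisor $X_0+\sum R_i$, where $R_i$ is the exceptional divisor over $F_i$, and $R_i\cap X_0=F_i$. Since $F_i$ is obstructed, $R_i$ is the Atiyah ruled surface over $F_i$, with distinguished section $F_i$.

Let $z_i$ be given by Proposition \ref{proposition: Atiyah}. Choose an isomorphism $F_i\simeq E_{s_i}$ which takes $q_i=G\cap F_i$ to $q(z_i)$, and lift it to identify $R_i$ with the surface $R$ of \S\ref{section: Atiyah}. Extend the coordinates $x,t$ at $o\in R_i$ to coordinates $(x,t,\epsilon)$ on $X'$. The ideals $I_i$ then define a subspace ${\sh Z}\subset X'$ which is finite and flat over $\Delta$, after shrinking $\Delta$. For $\epsilon\neq0$, its fibre comes from a placement on $X_\epsilon$.

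Let ${\sh L}'$ be the pullback of ${\sh L}_X$ to $X'$, twisted by $-\sum R_i$. Its restrictions to the components of the central fibre are
$${\sh L}'|_{X_0}={\sh O}(G)\otimes h^*{\sh M}',\qquad{\sh L}'|_{R_i}={\sh O}_R(F_{q(z_i)}+N_iE_\infty).$$
Consider a section of ${\sh L}'\otimes{\sh I}_{\sh Z}$ on the central fibre. If it vanishes on $X_0$, then on $R_i$ it comes from $V_{N_i-1}(z_i)\cap I_i$, which is zero by \eqref{equation: W}. Since $h_*{\sh O}(G)={\sh O}_Y$, restriction to $X_0$ therefore gives an injection
$$H^0(X'_0,{\sh L}'\otimes{\sh I}_{\sh Z}|_{X'_0})\hookrightarrow H^0(Y,{\sh M}').$$
If $N>\ell$, the right hand side is zero, and we conclude by semicontinuity.

Let $N=\ell$. Then ${\sh M}'$ has a unique nonzero section up to scalars. It has no zeros if $\gamma=0$. If $\gamma=1$, it has one simple zero $y_0\notin\{y_1,\ldots,y_n\}$, and we put $F_0=h^{-1}(y_0)$. By \eqref{equation: lower bound} and semicontinuity, ${\sh L}'\otimes{\sh I}_{\sh Z}$ has a one-dimensional space of sections on every fibre near $\epsilon=0$, including the central one. By Grauert's theorem, after shrinking $\Delta$, it has a section $\sigma$ which is nonzero on every fibre. On $X_0$, the divisor of $\sigma$ is $G$ if $\gamma=0$, and $G+F_0$ if $\gamma=1$. In particular $\sigma|_{F_i}\neq0$, so the divisor of $\sigma$ on $R_i$ is $C_i=C_{z_i,s_i}$.

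Now perform the blowups attached to the $I_i$ in the coordinates $(x,t)$, for all $\epsilon$ at once. Let $\tilde{\sh C}\to\Delta$ be the total transform of $\{\sigma=0\}$ minus the divisors $D_i\times\Delta$. It is proper and flat. Its central fibre is the union of $G$, the curves $\tilde C_i$, and $F_0$ if $\gamma=1$. By Proposition \ref{proposition: Atiyah}, each $\tilde C_i$ is smooth and irreducible, and is transverse to the exceptional locus away from its nodes. This transversality persists for small $\epsilon$.

The central fibre of $\tilde{\sh C}$ is smooth except at the points $q_i$, and at $q_0=G\cap F_0$ if $\gamma=1$. We check that the nearby fibres are smooth near these points too.

At $q_i$, for $i\geq1$, write $\epsilon=ab$, where $a$ and $b$ are local equations of $X_0$ and $R_i$. Since $\sigma|_{F_i}$ has a simple zero at $q_i$, the functions $(a,b,\sigma)$ are local coordinates. So $\tilde{\sh C}_\epsilon$ is the curve $ab=\epsilon$, which is smooth for $\epsilon\neq0$.

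Along $F_0$, the differential of $\sigma$ is a map ${\sh N}_{F_0/X}\to{\sh L}'|_{F_0}={\sh O}_{F_0}(q_0)$. Its restriction to ${\sh N}_{F_0/X_0}$ has a simple zero at $q_0$ and no other zeros. If $d\sigma$ vanished at $q_0$, this map would factor through ${\sh O}_{F_0}$ and split \eqref{equation: normal}, contrary to condition \ref{condition: genus one}. Hence $\tilde{\sh C}$ is a smooth surface at $q_0$. The zero scheme of $\epsilon$ on it has a node there, so $q_0$ is an isolated critical point of $\epsilon$.

Thus $\tilde{\sh C}_\epsilon$ is smooth for small $\epsilon\neq0$. Finally, $\tilde{\sh C}_0$ is a connected nodal curve, so $h^0({\sh O}_{\tilde{\sh C}_0})=1$. By semicontinuity, $\tilde{\sh C}_\epsilon$ is connected.
\end{proof}

We now construct the families $X\to\Delta$, following \cite{Ch02, Za19, Za23}. Note that a splitting of \eqref{equation: normal} would extend $F$ to a relative divisor in $X$ over $\CC[\epsilon]/(\epsilon^2)$.

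\subsubsection*{K3 surfaces}
Let $X_0\to\PP^1$ be a very general elliptic K3 surface with a section $G$. Its fibres $F$ are integral and have non-constant $j$-invariant. The class ${\sh L}_0={\sh O}(G+gF)$ is primitive of square $2g-2$, and is ample since $g\geq3$.

The deformations of $(X_0,{\sh L}_0)$ are unobstructed. Their Kodaira--Spencer classes form the annihilator of $c_1({\sh L}_0)$ under the perfect pairing
$$H^1(X_0,{\sh T}_{X_0})\times H^1(X_0,\Omega_{X_0})\longrightarrow H^2(X_0,{\sh O}_{X_0})\simeq\CC.$$
The class of $F$ is not proportional to $c_1({\sh L}_0)$, so we can choose $X\to\Delta$ whose Kodaira--Spencer class does not annihilate it. Then ${\sh O}(F)$ does not extend to first order, and every smooth fibre is obstructed. Very general points $y_i$ satisfy condition \ref{condition: fibres}.

\subsubsection*{Abelian surfaces}
Choose $s$ which satisfies the conclusion of Proposition \ref{proposition: Atiyah} for all the $I_i$. Let $X_0=E_s\times Y$, where $Y$ is an elliptic curve, let $G=\{0\}\times Y$, and let ${\sh M}$ have degree $d$. Then ${\sh L}_0$ is a polarization of type $(1,d)$. The statements about deformations in the previous paragraph hold for abelian surfaces too, so we can make every fibre obstructed. General points $y_i$ then satisfy conditions \ref{condition: fibres} and \ref{condition: genus one}.

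\subsubsection*{Blowups of the plane}
Let $X_0$ be the blowup of $\PP^2$ at the base points $a_1,\ldots,a_9$ of a general pencil of cubics, and let $G=E_9$. The fibres $F\in|-K_{X_0}|$ are integral and have non-constant $j$-invariant, and ${\sh L}_0={\sh O}(G+gF)$. Define $X$ by fixing $a_1,\ldots,a_8$ and moving $a_9$ with nonzero velocity $\eta$.

Since $H^1({\sh O}_{X_0})=0$, the only first order extension of ${\sh O}(F)$ is the relative anticanonical bundle. So an extension of $F$ is given by a cubic $\Phi+\epsilon\Phi'$ through $a_1,\ldots,a_8$ and $a_9+\epsilon\eta$, where $\Phi$ is the equation of $F$. The cubic $\Phi'$ vanishes at $a_1,\ldots,a_8$, and hence at $a_9$. Therefore $d\Phi(\eta)=0$, which holds for only one member of the pencil. Again, very general points $y_i$ satisfy condition \ref{condition: fibres}.

\medskip

In all three cases Proposition \ref{proposition: degeneration} gives \eqref{equation: goal}, and Theorem \ref{theorem: main} follows.

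\begin{proof}[Proof of Corollary \ref{corollary: singularities}]
For \ref{item: ordinary}, take $I_i=\mm^{m_i}$.

For \ref{item: topological}, let $\pi$ be the minimal embedded resolution of $f=f_i$, and let $D$ be the exceptional part of the divisor of $\pi^*f$. By the theory of complete ideals \cite[Chapters 4 and 8]{Ca00}, the ideal $I=\pi_*{\sh O}(-D)$ has colength $\sum_qm_{i,q}(m_{i,q}+1)/2$, it generates ${\sh O}(-D)$, and its base points are the centres of $\pi$. An $I$-general germ is resolved by $\pi$, and has as many branches through each exceptional component as $f$ does. So it has the topological type of $f$.

For \ref{item: analytic}, let $J$ be the Jacobian ideal of $f=f_i$, and take $I=(f)+\mm J^2$. The ideal $(f)+J$ has colength $\tau_i$. The quotient $((f)+J)/((f)+J^2)$ is generated by two elements over ${\sh O}/((f)+J)$, and $J^2/\mm J^2$ has dimension at most $3$. So $I$ has colength at most $3\tau_i+3$.

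Let $m\geq2$ be the multiplicity of $f$. Elements of $\mm J^2$ have multiplicity at least $2m-1>m$. An $I$-general germ has the least multiplicity which occurs in $I$, namely $m$. So it is a unit times $f+f'$, for some $f'\in\mm J^2$. By Tougeron's theorem \cite{To68}, any such $f+f'$ is obtained from $f$ by a change of coordinates.
\end{proof}

\begin{remark}
Theorem \ref{theorem: main} is sharp for subschemes in general position. We do not claim that the bounds in Corollary \ref{corollary: singularities} are necessary when the points, or the infinitely near points, are allowed to be special. For ordinary singularities of large multiplicity, however, little can be gained in this way. Wherever the points lie, the genus formula requires $\sum m_i(m_i-1)/2\leq\ell+2$.
\end{remark}

\end{document}
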